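# A short proof of Brenner's formula for the tight closure of $(x^a,y^a,z^a)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner proved that $(x^a,y^a,z^a)^\star=(x^a,y^a,z^a)+R_{\ge 3a/2}$ in the coordinate ring $R$ of a smooth plane curve of degree $\delta\ge 3a-1$ in characteristic zero. We give a short proof whose core is one dimension count and one second Chern class. It needs only $\delta\ge 2a$, and it works for any three forms of degree $a$ without a common zero. We also prove the companion statements in characteristic $p$, with an explicit bound in place of "$p\gg0$".

## 1. Introduction

Let $K$ be an algebraically closed field and $S=K[x,y,z]$. Let $F$ be an irreducible form of degree $\delta$ such that $R=S/(F)$ is normal, that is, such that $Y=\operatorname{Proj}R$ is smooth. Let $f_1,f_2,f_3\in S$ be forms of degree $a\ge1$ with no common zero in $\mathbb P^2$, and put
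$$I=(f_1,f_2,f_3)R,\qquad E=\ker\big(\mathcal O_{\mathbb P^2}^{\,3}\xrightarrow{(f_1,f_2,f_3)}\mathcal O_{\mathbb P^2}(a)\big).$$

In characteristic $p$, the letter $q$ denotes a power of $p$, and $I^{[q]}=(f_1^q,f_2^q,f_3^q)R$. An element $h$ lies in the *tight closure* $I^*$ if there is $c\neq0$ with $ch^q\in I^{[q]}$ for all $q\gg0$. It lies in the *Frobenius closure* $I^F$ if one can take $c=1$. In characteristic zero we follow Brenner and use the *solid closure* $I^\star$, recalled in §3.

**Theorem.** *Assume $\delta\ge 2a$.*

**(A)** *In characteristic zero, $I^\star=I+R_{\ge 3a/2}$.*

**(B)** *In characteristic $p>0$, put $\kappa=\max(\delta-3,0)$.*

1. *If $p(2m-3a)>\kappa$, then $R_m\subset I^F$. If $p(2m-3a)\ge\kappa$, then $R_m\subset I^*$.*
2. *If $p(3a-2m)>3\kappa$, then $I^*\cap R_m=I\cap R_m$.*

### Previous results

The main result of Brenner's paper [B1, Corollary 6.3] is (A) for $I=(x^a,y^a,z^a)$ and $\delta\ge3a-1$. Under the same hypotheses, the introduction of [B1] states two results in characteristic $p$:

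- $R_m\subset I^F$ for $m>3a/2$ and $p>\delta-3$;
- $I^*\cap R_m=I\cap R_m$ for $m<3a/2$ and $p\gg0$.

Since $3a-1\ge2a$, the Theorem contains all three statements. Remark 2 in §5 discusses the boundary value $p=\delta-3$.

Brenner's proof has two stages. The first shows that $E|_Y$ is semistable. He lifts syzygies from $Y$ to the plane and bounds their zeros by a case analysis on common factors, using a normal form special to the monomials. The second stage imports the slope criteria of [B2]. These rest on ampleness, bigness and affineness criteria for divisors in projective bundles. In characteristic $p$ he also uses the Hartshorne–Mumford criterion, cohomological $p$-ampleness and reduction from characteristic zero.

The other known route to semistability is through general restriction theorems. Those of Bogomolov [HL, §7.3], Hein [He, Theorem 2.9] and Kopper [Ko] require $\delta>(3a^2+1)/2$ for this bundle. Their methods can give more:

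- Hein's proof uses an elementary modification and a Bogomolov inequality. It can be pushed to the threshold $2a$ by inserting the least degree of a syzygy.
- Feyzbakhsh's wall-crossing bound over $\mathbb C$ [Fe, Theorem 1.1] depends on a slope gap. It evaluates to $2a$ if one inserts the gap $a/2$ given by subsheaves of rank one.

### What is new

The main contribution is the simpler proof. It is unnecessary to lift *all* syzygies from $Y$ to the plane: one is enough, and a dimension count supplies it (§2). This needs no case analysis, elementary modification, Bogomolov inequality or wall-crossing. The closures are then computed directly from their definitions (§§3–4), without using any result of [B1] or [B2].

The proof also improves the statement of [B1]. It allows arbitrary $f_i$, lowers $3a-1$ to $2a$, and gives a bound in (B2) that does not depend on the coefficients of $F$. The value $2a$ is optimal for semistability (§5).

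### Standard facts used

We use $H^0(Y,\mathcal O_Y(j))=R_j$ and $\omega_Y=\mathcal O_Y(\delta-3)$, together with Riemann–Roch and Serre duality on $Y$. The slope of a bundle on $Y$ is $\mu=\deg/\operatorname{rank}$. We write $\mu_{\max}$ for the largest slope of a subbundle and $\mu_{\min}$ for the smallest slope of a quotient bundle. We also use three classical facts.

**(F1)** If a section of a rank two bundle on $\mathbb P^2$ has finitely many zeros, its zero scheme has length $c_2$ [Fu, §14.1].

**(F2)** In characteristic zero, every bundle $W$ on $Y$ satisfies
$$\mu_{\min}(\operatorname{Sym}^nW)\ge n\mu_{\min}(W),\qquad \mu_{\max}(\operatorname{Sym}^nW)\le n\mu_{\max}(W).$$
This is the usual consequence of the semistability of tensor products [HL, Theorem 3.1.4], since $\operatorname{Sym}^nW$ is a summand of $W^{\otimes n}$.

**(F3)** In characteristic $p$, let $\varphi$ be the Frobenius of $Y$. For every bundle $W$, the pull-back $\varphi^*W$ has a canonical connection $\nabla$ that kills pulled-back sections. A subbundle preserved by $\nabla$ is the pull-back of a subbundle of $W$ (Cartier descent, [Ka, Theorem 5.1]).

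## 2. Semistability

This section holds in every characteristic. The bundle $E$ has rank two and total Chern class $(1+aH)^{-1}=1-aH+a^2H^2$, where $H$ is the class of a line. Hence
$$\mu(E|_Y)=-a\delta/2,\qquad c_2(E(e))=e^2-ae+a^2.$$
A section of $E(e)$ is a triple $(g_1,g_2,g_3)$ of forms of degree $e$ with $\sum g_if_i=0$. The $f_i$ form a regular sequence, so their syzygies are generated by the Koszul syzygies. Thus a nonzero section has $e\ge a$.

**Lemma 1.** *If $\delta>a$, every line subbundle $L\subset E|_Y$ has degree at most $-a(\delta-a)$. In particular, $E|_Y$ is semistable when $\delta\ge2a$.*

*Proof.* Put $n=-\deg L$ and suppose that $n<a(\delta-a)$. Then $n<(a+1)+(a+2)+\dots+\delta$, so Riemann–Roch gives
$$h^0(L(\delta-1))\ \ge\ \frac{\delta(\delta+1)}2-n\ >\ \frac{a(a+1)}2=\dim S_{a-1}.$$
A section of $L(\delta-1)$ is a triple of elements $g_i\in R_{\delta-1}=S_{\delta-1}$. It satisfies $\sum g_if_i=GF$ for a form $G\in S_{a-1}$ that depends linearly on the section. By the inequality above, some nonzero section has $G=0$.

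Divide this triple by its greatest common divisor, which is prime to $F$ because its degree is less than $\delta$. We obtain a section $s$ of $E(e)$ on $\mathbb P^2$, with $a\le e<\delta$, whose zero scheme $Z$ is finite. Its restriction to $Y$ is nonzero and lies in the subbundle $L(e)$ generically, hence everywhere. So $Z\cap Y$ is the divisor of a section of $L(e)$, and (F1) gives
$$\delta e-n=\operatorname{length}(Z\cap Y)\le\operatorname{length}Z=e^2-ae+a^2.$$
Rearranging, $n\ge a(\delta-a)+(e-a)(\delta-e)\ge a(\delta-a)$, a contradiction.

Finally, $-a(\delta-a)\le-a\delta/2$ when $\delta\ge2a$. ∎

In §§3–4 we assume $\delta\ge2a$, fix a degree $m$, and put
$$t=2m-3a,\qquad V=E(m-a)|_Y=\ker\big(\mathcal O_Y(m-a)^3\to\mathcal O_Y(m)\big).$$
By Lemma 1, $V$ is semistable. Its degree is $\delta t$.

## 3. Proof of (A)

The ideal $I$ is $R_+$-primary and $R$ is a normal graded domain of dimension two. In this setting Hochster's definition of solid closure ([Ho]; see also [B3]) reads
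$$h\in I^\star\iff H^2_{R_+}(B)\ne0,\qquad B=R[T_1,T_2,T_3]\big/\big(\textstyle\sum f_iT_i-h\big).$$
The ideal $I^\star$ contains $I$. It is invariant under the scaling action of $K^\times$, so it is homogeneous. We may therefore take $h\in R_m$.

Let $P$ be the graded $R$-module with a generator $T_0$ of degree $0$, generators $T_1,T_2,T_3$ of degree $m-a$, and the single relation $\sum f_iT_i=hT_0$. Its sheaf $W$ on $Y$ is an extension
$$0\to\mathcal O_Y\xrightarrow{T_0}W\to V^\vee\to0.\tag{1}$$
If (1) splits, then $h\in I$. Indeed, a retraction sends $T_0$ to $1$ and each other $T_i$ to some $u_i\in R_{m-a}$, and then $h=\sum f_iu_i$.

The algebra $B=\operatorname{Sym}P/(T_0-1)$ is the direct limit of the modules $\operatorname{Sym}^nP$ under multiplication by $T_0$. Local cohomology commutes with direct limits, so
$$H^2_{R_+}(B)=\bigoplus_{j\in\mathbb Z}\ \varinjlim_n\ H^1\big(Y,(\operatorname{Sym}^nW)(j)\big).\tag{2}$$

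**Inclusion.** Suppose $t\ge0$. Then $V^\vee$ is semistable of slope at most $0$. By (F2), $(\operatorname{Sym}^nV^\vee)(-2)$ has no nonzero sections. The exact sequences
$$0\to\operatorname{Sym}^{n-1}W\to\operatorname{Sym}^nW\to\operatorname{Sym}^nV^\vee\to0$$
therefore show that all transition maps in (2) are injective for $j=-2$. The initial term $H^1(Y,\mathcal O_Y(-2))$ is dual to $R_{\delta-1}\neq0$. Hence $h\in I^\star$.

**Exclusion.** Suppose $t<0$ and $h\notin I$. We claim that $\mu_{\min}(W)>0$. If not, $W$ has a stable quotient bundle $Q$ of slope at most $0$: among the quotients of least slope, take one of least rank. The composite $\mathcal O_Y\to W\to Q$ is nonzero, because $V^\vee$ is semistable of positive slope. By stability of $Q$, this composite is an isomorphism. So (1) splits, contrary to $h\notin I$.

By the claim and (F2), $\mu_{\min}(\operatorname{Sym}^nW)\to\infty$. For each $j$, Serre duality then gives $H^1(Y,(\operatorname{Sym}^nW)(j))=0$ for $n\gg0$. So (2) vanishes and $h\notin I^\star$. ∎

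This completes the proof of Brenner's main theorem.

## 4. Proof of (B)

Let $V_q$ be the kernel of $(f_1^q,f_2^q,f_3^q):\mathcal O_Y(q(m-a))^3\to\mathcal O_Y(qm)$. Then $V_1=V$, $V_{pq}=\varphi^*V_q$ and $\deg V_q=q\delta t$. Note also that $\deg\omega_Y\le\kappa\delta$.

**Lemma 2.** *Every invertible subsheaf $N\subset V_q$ satisfies $2\deg N\le q\delta(t+\kappa/p)$.*

*Proof.* We may assume that $N$ is a subbundle, and we induct on $q$. The case $q=1$ follows from Lemma 1. Let $q\ge p$. If $\nabla$ preserves $N$, then by (F3) $N=\varphi^*N'$ with $N'\subset V_{q/p}$, and we multiply the bound for $N'$ by $p$. Otherwise $\nabla$ induces a nonzero $\mathcal O_Y$-linear map $N\to(V_q/N)\otimes\omega_Y$. Hence $2\deg N\le q\delta t+\kappa\delta\le q\delta(t+\kappa/p)$. ∎

**Proof of (B1).** Suppose $H^1(Y,V_q(j))\neq0$. Serre duality gives a nonzero map $V_q\to\omega_Y(-j)$. Its kernel is invertible, of degree at least $\delta(qt-\kappa+j)$. Lemma 2 then gives
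$$q(t-\kappa/p)\le2(\kappa-j).\tag{3}$$
Whenever (3) fails, we therefore have $H^1(Y,V_q(j))=0$, and the sequence defining $V_q$ shows that $R_{qm+j}\subset I^{[q]}$.

If $pt>\kappa$, then (3) fails for $j=0$ and $q\gg0$, so $R_m\subset I^F$. If $pt\ge\kappa$, then (3) fails for $j=\kappa+1$ and every $q$. Any nonzero $c\in R_{\kappa+1}$ then shows that $R_m\subset I^*$. ∎

**Proof of (B2).** By hypothesis $t+3\kappa/p<0$. Choose $0<\varepsilon<1$ with
$$\delta(t+3\kappa/p)<-4\varepsilon.\tag{4}$$
Let $h\in I^*\cap R_m$. Consider relations
$$h^q=\sum u_if_i^q,\qquad u_i\in H^0\big(Y,\mathcal O_Y(q(m-a))\otimes\mathcal O_Y(D)\big),\tag{5}$$
where $D$ is an effective divisor of degree at most $\varepsilon q$. Such relations exist for $q\gg0$. Indeed, $ch^q\in I^{[q]}$ for a fixed $c\ne0$, which we may take homogeneous, and we divide by $c$. Choose a relation (5) with $q$ minimal. If $q=1$, then $D=0$ and $h\in I$, as required.

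Suppose $q\ge p$. The line bundles $\mathcal O_Y(qj)$ are Frobenius pull-backs, and applying $\nabla$ to (5) gives $\sum(\nabla u_i)f_i^q=0$. The $\nabla u_i$ are not all zero. Otherwise each $u_i$ would be the $p$-th power of a rational section, and taking $p$-th roots would give a relation (5) for $q/p$, with divisor $\lfloor D/p\rfloor$.

The poles of the $\nabla u_i$ are bounded by $2D$. So this triple defines an injection $\omega_Y^{-1}(-2D)\to V_q$. Lemma 2 yields
$$-2\kappa\delta-4\varepsilon q\le q\delta(t+\kappa/p).$$
Dividing by $q$ and using $q\ge p$, we get $-4\varepsilon\le\delta(t+3\kappa/p)$. This contradicts (4). ∎

## 5. Remarks

**1. Lemma 1 is sharp.** In characteristic zero, take $(f_1,f_2,f_3)=(x^a,y^a,z^a)$. The section
$$(y^a-z^a,\ z^a-x^a,\ x^a-y^a)$$
of $E(a)$ vanishes on a reduced set $Z$ of $a^2$ points. For $\delta>a$, the forms of degree $\delta$ through $Z$ generate its ideal sheaf. A general one therefore defines a curve $Y$ that is smooth along $Z$, and smooth elsewhere by Bertini's theorem. On $Y$, the saturation of this section is a line subbundle $L(a)\subset E(a)|_Y$ of degree $a^2$. So $\deg L=-a(\delta-a)$. In particular, $E|_Y$ is not semistable for these curves when $a<\delta<2a$.

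**2. The boundary $p=\delta-3$.** Corollary 6.5 of [B1] is printed with $p\ge\delta-3$, whereas the introduction of [B1] has $p>\delta-3$. Part (B) covers the printed version too, with one exception. When $p=\delta-3$ and $2m=3a+1$, we obtain membership in the tight closure but make no claim about the Frobenius closure. The argument in [B1] does not cover that case either, since the proof of its Corollary 6.4 uses the strict inequality $(2m-3a)\delta>\delta$.

**3. Sources of the ideas.** Producing a section by Riemann–Roch and counting its zeros is Brenner's strategy in [B1]. The comparison with a second Chern class parallels the last step of Bogomolov's restriction argument (see [He]). The extension (1) comes from [B3]. Section 3 is a direct proof of the semistable case of the criterion in [B2], and the claim $\mu_{\min}(W)>0$ is the slope form of a theorem of Gieseker [Gi, Theorem 2.2]. Lemma 2 is the standard estimate for Frobenius instability (compare [SB]). Differentiating a tight closure relation is also a known technique (compare [HS]).

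## References

[B1] H. Brenner, *Computing the tight closure in dimension two*, Math. Comp. 74 (2005); arXiv:math/0303116.

[B2] H. Brenner, *Slopes of vector bundles on projective curves and applications to tight closure problems*, Trans. Amer. Math. Soc. 356 (2004); arXiv:math/0302230.

[B3] H. Brenner, *Tight closure and projective bundles*, J. Algebra 265 (2003).

[Fe] S. Feyzbakhsh, *An effective restriction theorem via wall-crossing and Mercat's conjecture*, arXiv:1608.07825.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Gi] D. Gieseker, *$p$-ample bundles and their Chern classes*, Nagoya Math. J. 43 (1971).

[He] G. Hein, *Restriction of stable rank two vector bundles in arbitrary characteristic*, arXiv:math/9904102.

[Ho] M. Hochster, *Solid closure*, Contemp. Math. 159 (1994), 103–172.

[HL] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

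[HS] C. Huneke and K. E. Smith, *Tight closure and the Kodaira vanishing theorem*, J. Reine Angew. Math. 484 (1997).

[Ka] N. Katz, *Nilpotent connections and the monodromy theorem: applications of a result of Turrittin*, Publ. Math. IHÉS 39 (1970).

[Ko] J. Kopper, *Stability conditions for restrictions of vector bundles on projective surfaces*, arXiv:1802.07403.

[SB] N. I. Shepherd-Barron, *Semi-stability and reduction mod $p$*, Topology 37 (1998).
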